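\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Ch}{\mathop{\mathrm{Ch}}\nolimits}
\newcommand{\BCh}{\mathop{\overline{\mathrm{Ch}}}\nolimits}
\newcommand{\cd}{\mathop{\mathrm{cdim}}\nolimits}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\trdeg}{\operatorname{tr.deg}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\inc}{\operatorname{\mathit{in}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PS}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
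\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\qf}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}

\usepackage{hyperref}

\title{Grassmannians of Pfister multiples}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $\pi$ be an anisotropic $m$-fold Pfister form over a field of any
characteristic. For the product of $\pi$ by a generic diagonal form, we
compute the $J$-invariant, the canonical dimensions of the orthogonal
grassmannians, and their complete motivic decompositions modulo $2$.
This gives, for every $m$, the sharp bounds on the $J$-invariant and on the
canonical dimensions of quadratic forms divisible by $\pi$.
The sharp bounds were known for $m\leq2$, where they come from hermitian forms.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about algebraic cycles on the orthogonal grassmannians of
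quadratic forms divisible by a Pfister form. We fix an anisotropic $m$-fold
quadratic Pfister form $\pi$, $m\geq1$, over a field $k$ of any characteristic,
and set $d:=\dim\pi=2^m$. A {\em multiple of $\pi$ of rank $n$} is a quadratic
form $q=\qf{b_1,\dots,b_n}\otimes\pi$ over a field extension of $k$, with
non-zero coefficients $b_i$. It is {\em generic} if the coefficients are
independent variables which generate this extension. We write $Y_s(q)$ for the
variety of $s$-dimensional totally isotropic subspaces of $q$.

The grassmannians of a generic quadratic form are incompressible \cite{sgog}.
Those of a multiple of $\pi$ carry many additional cycles, and the problem is to
find out exactly how many are forced by the divisibility. In terms of the
standard invariants: how large can the $J$-invariant\footnote{Our $J$-invariant is
that of \cite[\S88]{EKM}. It is the complement of the set originally introduced by
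A.~Vishik \cite{Vishik-J}, so that its largest value corresponds to the smallest
value in \cite{UG} and \cite{KM}. Definitions are recalled in Section \ref{sums}.}
of $q$ and the canonical dimensions of the varieties $Y_s(q)$ be?

For $m=1$ the problem was solved by N.~Karpenko \cite{UG} (see also \cite{Fino}).
For $m=2$ it was solved by N.~Karpenko and A.~Merkurjev \cite{KM}, whose extremal
examples have $\pi$ generic as well. In both cases $q$ is the trace form of a
hermitian form, over a quadratic field extension or over a quaternion algebra,
and the answer comes from the incompressibility of the grassmannians of a generic
hermitian form. For $m\geq3$ there is no associative composition algebra of
dimension $2^m$, and therefore no such series of varieties. To our knowledge, the
problem has remained open for these $m$. Recent computations of the $J$-invariant
for forms in a power $I^j$ of the fundamental ideal (see \cite{LSZ} and the
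references there) concern dimensions up to $2^{j+1}$; among the generic multiples
of even rank, this range contains only the ranks $2$ and $4$.

We solve the problem for every $m$ and every $\pi$. By Theorem \ref{J}, the
$J$-invariant of the generic multiple of rank $2r$ is
$$
\{d-1,\;2d-1,\;\dots,\;rd-1\},
$$
and it contains the $J$-invariant of any other multiple of this rank. Our main
result, Theorem \ref{main}, says that for $1\leq r\leq n/2$ and
$d(r-1)<s\leq dr$ the canonical dimension and the canonical $2$-dimension of
$Y_s(q)$ are at most
$$
2^{m-1}r(2n-3r+1)-r,
$$
and that both are equal to this number for generic $q$. (The other grassmannians
exist only for odd $n$. They have a point if and only if $\pi$ is isotropic, so
that their canonical dimensions do not depend on the coefficients of $q$.)

Although the hermitian grassmannians are missing for $m\geq3$, the essential parts
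of their motives still exist. Theorem \ref{motives} identifies them with the upper
motives of the generic $Y_s(q)$ and computes their Poincar\'e polynomials. This
yields the complete motivic decomposition of $Y_s(q)$ (Corollary \ref{complete}).
For $m=2$ we also get something new: the incompressibility theorem of \cite{KM}
holds over every quaternion division algebra (Corollary \ref{hermitian}).

The proof begins in Section \ref{twist} with an inequality which does not involve
quadratic forms. If $\mu_2$ acts on a variety, then, under a splitting
hypothesis, the generic twist of the variety has no more independent rational
cycles than the fixed locus (Proposition \ref{smith}). We obtain this by combining
two known ideas. Cycles on a generic twist lift to equivariant cycles, as in
\cite[\S6]{KM-cd}. And equivariant cycles are detected on the fixed locus, as in
Smith theory; see \cite{EG} and \cite{Haution} for localization theorems in
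algebraic geometry.

In Section \ref{sums} we let $\mu_2$ act on one summand of an orthogonal sum. The
outcome is a lower bound for the cardinality of the $J$-invariant of a generic
orthogonal sum of arbitrary forms with trivial discriminants
(Proposition \ref{additive}). Section \ref{multiples} contains the elementary upper
bound for the canonical dimensions. A generic multiple of rank $2r$ is a generic
sum of $r$ Pfister forms, and this gives its $J$-invariant in Section
\ref{maximal}. The passage from the maximal grassmannian to the other ones, made in
Section \ref{all}, is a count of transcendence degrees.

Motives are studied in Section \ref{upper motives}. There we use the induction
on the rank and the duality argument of \cite{sgog} and \cite[\S8]{UG}, keeping
track of the Tate summands by means of the Tate traces of \cite{DQ}. Hermitian
forms appear only in the concluding Section \ref{connection}.

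\section{Cycles on a generic twist}
\label{twist}

We write $\Ch$ for the Chow groups with coefficients in $\F_2$. For a variety $V$
over a field $K$, we write $\bar V$ for $V$ over an algebraic closure $\bar K$ and
$\BCh(V)$ for the image of $\Ch(V)\to\Ch(\bar V)$. The elements of this image are
called {\em rational}. Motives are Chow motives with coefficients in $\F_2$,
\cite[Chapter XII]{EKM}. A motive is {\em split} if it is a finite sum of Tate
motives $\F_2(i)$. If the motive $M(V)$ of a smooth projective variety is split,
then $\Ch(V)$ does not change under field extensions, the pairing
$(y,y')\mapsto\deg(yy')$ on $\Ch(V)$ is non-degenerate, and the K\"unneth formula
holds for the products with $V$.

Let $X$ be a smooth projective geometrically irreducible $K$-variety of dimension
$c$ with an action of the group scheme $\mu_2$. The fixed subscheme $Z\subset X$
is smooth because $\mu_2$ is diagonalizable. Let $t$ be a variable. The
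{\em generic twist} $X^t$ is the $K(t)$-variety obtained by twisting $X_{K(t)}$ by
the $\mu_2$-torsor $\Spec K(\sqrt t)\to\Spec K(t)$.

We let $\mu_2$ act on $\A^{c+2}$ by scalar multiplication and set
$$
B:=(\A^{c+2}\setminus0)/\mu_2,\qquad
\cX:=\big(X\times(\A^{c+2}\setminus0)\big)/\mu_2.
$$
There are a smooth projective morphism $f:\cX\to B$ and a closed imbedding
$\inc:Z\times B\hookrightarrow\cX$. The variety $B$ is the complement of the zero
section in the line bundle $\cO(-2)$ on $\PS^{c+1}$. Let $x\in\Ch^1(B)$ be the
pull-back of the hyperplane class. This is the first Chern class of the line
bundle attached to the torsor $\A^{c+2}\setminus0\to B$. We also write $x$ for its
pull-backs. By the projective bundle theorem and the localization sequence, for
any smooth $K$-variety $V$ we have
\begin{equation}
\label{VB}
\Ch(V\times B)=\Ch(V)[x]/(x^{c+2}).
\end{equation}

\begin{lemma}
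\label{lift}
There is a surjective homomorphism of graded rings $\res:\Ch(\cX)\to\Ch(X^t)$,
compatible with the replacement of $K$ by $\bar K$, such that $\res(x)=0$ and
$f_*(\alpha)=\deg(\res\alpha)\cdot[B]$ for any $\alpha\in\Ch^c(\cX)$.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_{c+2}$ be the coordinates on $\A^{c+2}$, and put $t=u_1^2$. The
field $K(B)$ is the purely transcendental extension of $K(t)$ generated by the
$u_i/u_1$, and the generic fiber of $f$ is $(X^t)_{K(B)}$. We define $\res$ as the
pull-back to the generic fiber, which is surjective, followed by the inverse of
the isomorphism $\Ch(X^t)\to\Ch((X^t)_{K(B)})$. Both formulas are seen by
restricting to the generic point of $B$.
\end{proof}

\begin{lemma}
\label{support}
The element $x^{c+1}\in\Ch(\cX)$ is in the image of $\inc_*$.
\end{lemma}

\begin{proof}
Since $\mu_2$ has no non-trivial proper subgroup schemes over a field, it acts
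freely on $X\setminus Z$. The line bundle defining $x$, restricted to
$\cX\setminus(Z\times B)$, is therefore pulled back from the smooth variety
$(X\setminus Z)/\mu_2$ of dimension at most $c$. So, $x^{c+1}$ vanishes on
$\cX\setminus(Z\times B)$, and we apply the localization sequence.
\end{proof}

\begin{prop}
\label{smith}
If the motive of $X^t$ splits over $\bar K(t)$, then
$$
\dim_{\F_2}\BCh(X^t)\leq\dim_{\F_2}\BCh(Z).
$$
\end{prop}

\begin{proof}
Assume the contrary. We choose homogeneous elements $y_1,\dots,y_a\in\Ch(X^t)$,
with $a>\dim\BCh(Z)$, whose images in $\BCh(X^t)$ are linearly independent. By
Lemma \ref{lift}, they lift to homogeneous elements
$\alpha_1,\dots,\alpha_a\in\Ch(\cX)$. Their codimensions are at most $c$, so that
by (\ref{VB}) we may view $\inc^*(\alpha_i)$ as a homogeneous element of the
polynomial ring $\Ch(Z)[x]$.

Setting $x=1$ and extending the scalars to $\bar K$, we get $a$ elements of
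$\BCh(Z)$. They are linearly dependent: for some non-empty set of indices $I$, the
sum of those indexed by $I$ is $0$. Let $j$ be the maximum of $\codim y_i$ for
$i\in I$, and let
$$
\alpha:=\sum_{i\in I}x^{j-\codim y_i}\alpha_i\in\Ch^j(\cX).
$$
A homogeneous element of $\Ch(\bar Z)[x]$ of a given degree is determined by its
value at $x=1$. Therefore $\inc^*(\alpha)$ vanishes over $\bar K$. On the other
hand, $\res\alpha$ is the sum of the $y_i$ with $i\in I$ and $\codim y_i=j$, so
that it does not vanish over $\bar K(t)$.

Now we work over $\bar K$. By the splitting hypothesis and Lemma \ref{lift}, there
is $\beta\in\Ch^{c-j}(\bar\cX)$ with $\deg\res(\alpha\beta)=1$, that is,
$f_*(\alpha\beta)=[\bar B]$. By Lemma \ref{support}, $x^{c+1}=\inc_*(\zeta)$ for
some $\zeta$. The projection formula gives
$$
x^{c+1}=f_*(x^{c+1}\alpha\beta)
=f_*\inc_*\big(\zeta\cdot\inc^*(\alpha)\cdot\inc^*(\beta)\big)=0
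\quad\text{in }\Ch(\bar B),
$$
contradicting (\ref{VB}).
\end{proof}

\section{Generic orthogonal sums}
\label{sums}

Let $X$ be a smooth projective irreducible variety over a field $K$. Its
{\em canonical dimension} $\cd X$ is the least integer $c$ such that every field
extension $L/K$ with $X(L)\ne\emptyset$ contains a subextension $E/K$ with
$X(E)\ne\emptyset$ and $\trdeg_KE\leq c$. Allowing $E$ to lie in a finite odd
degree extension of $L$, one gets the {\em canonical $2$-dimension}
$\cd_2X\leq\cd X$. The variety is {\em $2$-incompressible} if $\cd_2X=\dim X$.
For the equivalence of these definitions with the other usual ones see
\cite{canondim} and \cite[\S4]{Merkurjev}.

Unless stated otherwise, our quadratic forms are non-degenerate and
even-dimensional. We write $i(\phi)$ for the Witt index of $\phi$ and $\HH$ for the
hyperbolic plane. Let $\phi$ be a form over $K$ of dimension $2N>0$ with trivial
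discriminant. The scheme of its $N$-dimensional totally isotropic subspaces has two
components, interchanged by any reflection. We write $Y(\phi)=Y_N(\phi)$ for one
of them.

The products of distinct elements among certain standard classes
$e_i\in\Ch^i(\bar Y(\phi))$, $i=1,\dots,N-1$, form a basis of $\Ch(\bar Y(\phi))$.
One has $e_i^2=e_{2i}$, where $e_i:=0$ for $i\geq N$, \cite[\S86]{EKM}. This basis
identifies the Chow groups of $Y(\phi)$ over all fields where $\phi$ is
hyperbolic. The {\em $J$-invariant} $J(\phi)$ is the set of those $i$ for which
$e_i$ is not rational. We will use the following three results, valid in any
characteristic.

\begin{enumerate}
\item[(J1)]
The ring $\BCh(Y(\phi))$ is generated by the rational $e_i$
(\cite[Main Theorem 5.8]{Vishik-J}, \cite[Theorem 87.7]{EKM}). Consequently, its
dimension is $2^{N-1-|J(\phi)|}$.
\item[(J2)]
Every element of $J(\phi)$ is equal to $N-1-i(\phi_L)$ for some field extension
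$L/K$ such that $\phi_L$ is not hyperbolic, \cite[Proposition 88.8]{EKM}.
\item[(J3)]
The number $\cd_2Y(\phi)$ is the sum of the elements of $J(\phi)$,
\cite[Theorem 90.3]{EKM}.
\end{enumerate}

If $J(\phi)$ is empty, then $Y(\phi)$ has a $0$-cycle of odd degree, and $\phi$ is
hyperbolic by Springer's theorem.

Given non-zero forms $\phi_1,\dots,\phi_r$ over $K$ with trivial discriminants, we
set
$$
\nu(\phi_1,\dots,\phi_r):=\frac{\dim\Ch(\bar Y)}{\dim\BCh(Y)},
\quad\text{where }Y:=Y(\phi_1)\times\dots\times Y(\phi_r).
$$
By (J1), $\nu(\phi)=2^{|J(\phi)|}$ for a single form $\phi$.

\begin{lemma}
\label{merge}
For $r\geq2$ one has
$\nu(\phi_1\perp t\phi_2,\phi_3,\dots,\phi_r)\geq\nu(\phi_1,\dots,\phi_r)$,
where the forms on the left are considered over $K(t)$.
\end{lemma}

\begin{proof}
Let $V_1$ and $V_2$ be the spaces of $\phi_1$ and $\phi_2$, of dimensions $2N_1$
and $2N_2$. We let $\mu_2$ act trivially on $V_1$ and by scalar multiplication on
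$V_2$. This action preserves $\phi_1\perp\phi_2$. Over $\bar K$, where $\phi_2$ is
hyperbolic, it extends to an isometric action of the multiplicative group, so that
it preserves each component of the maximal grassmannian. We get an action on
$$
X:=Y(\phi_1\perp\phi_2)\times W,\qquad W:=Y(\phi_3)\times\dots\times Y(\phi_r),
$$
which is trivial on $W$. The twist of $V_1\oplus V_2$ is
$V_1\oplus\sqrt t\,V_2$, with the form $\phi_1\perp t\phi_2$. Hence
$X^t=Y(\phi_1\perp t\phi_2)\times W_{K(t)}$. Over $\bar K(t)$ all the forms
involved are hyperbolic, and the motive of $X^t$ is split.

A subbundle of $V_1\oplus V_2$ is $\mu_2$-stable if and only if it is the sum of a
subbundle of $V_1$ and a subbundle of $V_2$. If the sum is totally isotropic of rank
$N_1+N_2$, the summands have ranks $N_1$ and $N_2$. So, the fixed subscheme of the
full maximal grassmannian of $\phi_1\perp\phi_2$ is the product of those of $\phi_1$
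and $\phi_2$. Applying a reflection of $\phi_2$, we see that exactly two of its four
components lie in $Y(\phi_1\perp\phi_2)$. Thus $Z$ is a disjoint union of two
copies of $Y$, and Proposition \ref{smith} gives
$\dim\BCh(X^t)\leq2\dim\BCh(Y)$. It remains to note that
$$
\dim\Ch(\bar X)=2^{N_1+N_2-1}\dim\Ch(\bar W)=2\dim\Ch(\bar Y).
\qedhere
$$
\end{proof}

\begin{prop}
\label{additive}
For each $i=1,\dots,r$, let $L_i/K$ be a field extension over which all the forms
$\phi_j$ with $j\ne i$ are hyperbolic. Then, for variables $s_2,\dots,s_r$,
$$
|J(\phi_1\perp s_2\phi_2\perp\dots\perp s_r\phi_r)|
\geq\sum_{i=1}^r|J((\phi_i)_{L_i})|.
$$
\end{prop}

\begin{proof}
Let $C_i:=\Ch(\bar Y(\phi_i))$ and $A_i:=\BCh(Y(\phi_i)_{L_i})\subset C_i$. By the
K\"unneth formula over $L_i$, the subspace $\BCh(Y)$ of
$C_1\otimes\dots\otimes C_r$ is contained in
$C_1\otimes\dots\otimes A_i\otimes\dots\otimes C_r$. The intersection of these $r$
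subspaces is $A_1\otimes\dots\otimes A_r$. Applying Lemma \ref{merge} $r-1$ times,
we get
$$
\nu(\phi_1\perp s_2\phi_2\perp\dots\perp s_r\phi_r)\geq\nu(\phi_1,\dots,\phi_r)
\geq\prod_{i=1}^r\nu((\phi_i)_{L_i}),
$$
and we conclude by (J1).
\end{proof}

\section{Multiples of a Pfister form}
\label{multiples}

From now on, $\pi$ is an anisotropic $m$-fold quadratic Pfister form over $k$,
$m\geq1$, and $d=2^m$. Over any extension of $k$, the form $\pi$ is either
anisotropic or hyperbolic, and its non-zero values are similarity factors of $\pi$,
\cite[\S9]{EKM}. In this section $q=\qf{b_1,\dots,b_n}\otimes\pi$ is an arbitrary
multiple of $\pi$ over a field $F\supset k$. The first lemma is classical (cf.\
\cite{WS}); we recall a proof which works in all characteristics.

\begin{lemma}
\label{round}
\begin{enumerate}
\item
If $q$ represents $b\in F^\times$, then $q\simeq b\pi\perp q_1$ for a multiple
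$q_1$ of rank $n-1$.
\item
If $1\leq r\leq n/2$ and $i(q)>d(r-1)$, then $q\simeq dr\HH\perp q_0$ for a
multiple $q_0$ of rank $n-2r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are trivial if $\pi_F$ is hyperbolic. Assume that it is
anisotropic, and let $v=(v_1,\dots,v_n)$ be a non-zero vector. We may suppose that
its non-zero components are $v_1,\dots,v_j$. For $i\leq j$ we have
$b_i\pi\simeq u_i\pi$ with $u_i:=b_i\pi(v_i)$, and $q(v)=u_1+\dots+u_j$. We apply
successively the isometry of bilinear forms
$\qf{u,u'}\simeq\qf{u+u',uu'(u+u')}$, valid for $u+u'\ne0$. If none of the partial
sums of the $u_i$ vanishes, we split off $q(v)\pi$. Otherwise we split off a form
$\qf{u,-u}\otimes\pi\simeq d\HH$, which is isomorphic to $\qf{b,-b}\otimes\pi$ for
any $b\in F^\times$. In both cases the complement is a multiple of $\pi$. This
proves (1), as well as (2) for $r=1$. The general case of (2) follows by induction.
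\end{proof}

In particular, for $1\leq r\leq n/2$ the varieties $Y_s(q)$ with
$d(r-1)<s\leq dr$ have points over the same extensions of $F$. If $n$ is odd and
$d(n-1)/2<s\leq dn/2$, then $Y_s(q)$ has a point over $L$ if and only if $\pi_L$ is
hyperbolic. Note also that the discriminant of $q$ is trivial if $n$ is even or
$m\geq2$.

For $0\leq r\leq n/2$, we set
\begin{equation}
\label{delta}
\delta(n,r):=\sum_{j=n-2r+1}^{n-r}(dj-1)=2^{m-1}r(2n-3r+1)-r.
\end{equation}
For $r\geq1$ we have $\delta(n,r)=\delta(n-2,r-1)+d(n-r)-1$.

\begin{prop}
\label{upper bound}
Let $0\leq r\leq n/2$ and let $L/F$ be a field extension with $i(q_L)\geq dr$. Then
$i(q_E)\geq dr$ for some intermediate field $E$ with $\trdeg_FE\leq\delta(n,r)$.
\end{prop}

\begin{proof}
We use induction on $r$, starting with the trivial case $r=0$. For $r\geq1$, let
$p:=\qf{b_1,\dots,b_{n-r}}\otimes\pi$ and $b:=b_n$. Since $\pi$ represents $1$, the
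form $p(v)+b\lambda^2$ is the restriction of $q$ to a subspace of codimension
$dr-1$. It is therefore isotropic over $L$. It follows that $p_L$ represents $-b$
(if $p_L$ is isotropic, it represents everything). Let $F'\subset L$ be generated
over $F$ by the coordinates of a solution of the equation $p(v)=-b$. Then
$\trdeg_FF'\leq d(n-r)-1$.

By Lemma \ref{round}(1), $q_{F'}\simeq\qf{-b,b}\otimes\pi\perp q_0\simeq d\HH\perp q_0$
for a multiple $q_0$ of rank $n-2$. We apply the induction hypothesis to $q_0$ and
to the extension $L/F'$.
\end{proof}

\section{Maximal grassmannians of generic multiples}
\label{maximal}

The generic multiple of $\pi$ of rank $n$ is the form
$\qf{t_1,\dots,t_n}\otimes\pi$ over the field of rational functions
$k(t_1,\dots,t_n)$. It is anisotropic. Indeed, if $\phi$ and $\psi$ are anisotropic
forms over a field $K$, comparison of degrees shows that $\phi\perp t\psi$ is
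anisotropic over $K(t)$.

\begin{thm}
\label{J}
For any multiple $q$ of $\pi$ of rank $2r\geq2$, one has
$$
J(q)\subset\{d-1,\;2d-1,\;\dots,\;rd-1\}.
$$
For the generic multiple, the inclusion is an equality.
\end{thm}

\begin{proof}
By Lemma \ref{round}(2), the Witt index of $q$ over any field extension is
divisible by $d$. The inclusion follows by (J2).

Let $q$ be generic. We have to show that $|J(q)|\geq r$. For $i=1,\dots,r$ we set
$a_i:=t_{2i}/t_{2i-1}$ and $s_i:=t_{2i-1}/t_1$, and we consider the forms
$\phi_i:=\qf{1,a_i}\otimes\pi$ over $K:=k(t_1,a_1,\dots,a_r)$. They have trivial
discriminants. The form $q$ is defined over $K(s_2,\dots,s_r)$ and is similar to
$\phi_1\perp s_2\phi_2\perp\dots\perp s_r\phi_r$.

Let $L_i$ be obtained from $K$ by adjoining $\sqrt{-a_j}$ for all $j\ne i$. The
forms $\phi_j$ with $j\ne i$ are hyperbolic over $L_i$. Since $L_i$ is purely
transcendental over $k(a_i)$, the form $\phi_i$ remains anisotropic over $L_i$, and
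$J((\phi_i)_{L_i})$ is not empty. Proposition \ref{additive} gives $|J(q)|\geq r$.
\end{proof}

By (J3), we obtain

\begin{cor}
\label{cd max}
For the generic multiple $q$ of rank $2r$, one has $\cd_2Y(q)=\delta(2r,r)$.
\qed
\end{cor}

\section{Grassmannians of generic multiples}
\label{all}

\begin{thm}
\label{main}
Let $q$ be a multiple of $\pi$ of rank $n$, let $1\leq r\leq n/2$, and let
$d(r-1)<s\leq dr$. Then
$$
\cd_2Y_s(q)\leq\cd Y_s(q)\leq2^{m-1}r(2n-3r+1)-r.
$$
For the generic multiple, both inequalities are equalities.
\end{thm}

\begin{proof}
The variety $Y_s(q)$ has a point over $L$ if and only if $i(q_L)\geq dr$. The upper
bound is therefore Proposition \ref{upper bound}.

Let $q$ be generic, $F:=k(t_1,\dots,t_n)$, and $c:=\cd_2Y_s(q)$. We adjoin $n-2r$
more variables to get a field $\tilde F$ and the generic multiple
$$
\tilde q:=q\perp\qf{t_{n+1},\dots,t_{2n-2r}}\otimes\pi
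$$
of rank $2(n-r)$ over $\tilde F$. We are going to bound $\cd_2Y(\tilde q)$ in terms
of $c$.

Let $L/\tilde F$ be a field extension such that $\tilde q_L$ is hyperbolic. Since
$q_L$ is a subform of codimension $d(n-2r)$ in $\tilde q_L$, we have
$i(q_L)\geq d(n-r)-d(n-2r)=dr$. By the definition of $c$, there are an odd degree
extension $L'/L$ and a field $F\subset E\subset L'$ with $\trdeg_FE\leq c$ and
$i(q_E)\geq dr$. The composite $\tilde E:=E\cdot\tilde F\subset L'$ has
transcendence degree at most $c$ over $\tilde F$.

By Lemma \ref{round}(2), $\tilde q_{\tilde E}\simeq dr\HH\perp q_0$ for a multiple
$q_0$ of rank $2(n-2r)$, and $q_0$ is hyperbolic over $L'$. By Proposition
\ref{upper bound}, $q_0$ is already hyperbolic over a subextension of
$L'/\tilde E$ of transcendence degree at most $\delta(2n-4r,n-2r)$. So is then
$\tilde q$. Together with Corollary \ref{cd max}, this shows that
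$$
\sum_{j=1}^{n-r}(dj-1)=\cd_2Y(\tilde q)\leq c+\sum_{j=1}^{n-2r}(dj-1),
$$
that is, $c\geq\delta(n,r)$.
\end{proof}

\section{Upper motives of generic multiples}
\label{upper motives}

In this section $q$ is the generic multiple of rank $n$ over
$F=k(t_1,\dots,t_n)$, and $l:=\lfloor n/2\rfloor$. We assume that $m\geq2$ or that
$n$ is even, so that the special orthogonal group of $q$ is of inner type. For the
upper motives in the remaining case see \cite[\S\S7--9]{UG}.

The motives of projective homogeneous varieties satisfy the nilpotence principle
and the Krull-Schmidt principle, see \cite[\S2]{upper}. The {\em upper motive}
$U(X)$ of such a variety $X$ is the indecomposable summand of $M(X)$ which contains
$\F_2=\F_2(0)$ over an algebraic closure. We need three more facts.

\begin{enumerate}
\item[(M1)]
If each of $X$ and $X'$ has a point over the function field of the other, then
$U(X)\simeq U(X')$, \cite[Corollary 2.15]{upper}.
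\item[(M2)]
If $X$ is homogeneous under a semisimple group $G$ of inner type, then every
indecomposable summand of $M(X)$ is a shift of $U(X')$ for a projective
$G$-homogeneous variety $X'$ such that $X$ has a point over the function field of
$X'$, \cite[Theorem 3.5]{upper}.
\item[(M3)]
The largest $i$ such that $\F_2(i)$ is a summand of $U(X)$ over an algebraic closure
is $\cd_2X$, \cite[Theorem 5.1]{canondim}.
\end{enumerate}

Let $\cC(q)$ be the class of finite sums of shifts of summands of the motives of
products of the varieties $Y_s(q)$. It is closed under tensor products and duals.
By (M1), (M2), and Lemma \ref{round}, its indecomposable objects are the shifts of
$$
U_0:=\F_2,\quad U_1:=U(Y_d(q)),\quad\dots,\quad U_l:=U(Y_{dl}(q))
$$
and, for odd $n$, the shifts of $R:=U(Y(q))\simeq U(Y(\pi_F))$. The motive $R$ is
the Rost motive of $\pi_F$. Over an algebraic closure it is
$\F_2\oplus\F_2(d/2-1)$, and it stays indecomposable as long as $\pi$ stays
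anisotropic (\cite{Rost}; see \cite[Chapters XIII and XVII]{EKM} for arbitrary
characteristic).

By the {\em multiplicity} of an indecomposable motive $U$ in $M$ we mean the
Laurent polynomial $\sum\mu_iz^i$, where $\mu_i$ is the number of summands $U(i)$
in the complete decomposition of $M$. The multiplicity of $\F_2$ in $M$ over an
algebraic closure is the {\em Poincar\'e polynomial} of $M$.

For $n\geq2$, let $F_1:=F(\sqrt{-t_{n-1}t_n})$. We have $F_1=k'(t_1,\dots,t_{n-2})$
for a purely transcendental extension $k'/k$, and $q_{F_1}\simeq d\HH\perp q'$,
where $q'$ is the generic multiple of $\pi_{k'}$ of rank $n-2$. We write
$U'_0,\dots,U'_{l-1}$ for the upper motives attached to $q'$. By (M1) and (M2),
$M_{F_1}$ is in $\cC(q')$ for any $M$ in $\cC(q)$. Repeating the construction, we
get a tower $F=F_0\subset F_1\subset\dots\subset F_l$ such that
$i(q_{F_\rho})=d\rho$ and $\pi$ is anisotropic over $F_l$.

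Following \cite{DQ}, we consider the {\em Tate traces} of a motive $M$ in $\cC(q)$:
for $0\leq\rho\leq l$, let $T_\rho(M)$ be the multiplicity of $\F_2$ in
$M_{F_\rho}$.

\begin{lemma}
\label{traces}
\begin{enumerate}
\item
The maps $T_\rho$ are additive and multiplicative.
\item
One has $T_\rho(U_j)\ne0$ if and only if $\rho\geq j$, and $T_\rho(R)=0$ for all
$\rho$. In particular, $T_0(M),\dots,T_l(M)$ determine the multiplicities of
$U_0,\dots,U_l$ in $M$.
\item
The dual of $U_j$ is $U_j(-\delta(n,j))$, and the dual of $R$ is a shift of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
A Tate summand in the motive of a variety produces a $0$-cycle of odd degree on it.
By Springer's theorem, an orthogonal grassmannian without rational points has no
such cycle, and neither has its product with another variety. On the other hand,
the upper motive of a variety with a rational point is $\F_2$. This gives (1) and
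the first assertion of (2). The multiplicities are then found from a triangular
linear system with non-zero diagonal entries.

The dual of $U_j$ is indecomposable, and its trace $T_\rho$ is non-zero exactly for
$\rho\geq j$. By (2), it is a shift of $U_j$. The value of the shift is given by
(M3) and Theorem \ref{main}. The same reasoning shows that the dual of $R$ is a
shift of $R$.
\end{proof}

For $1\leq j\leq l$, we set
$$
a_j:=d(n-j)-1=\delta(n,j)-\delta(n-2,j-1).
$$
Note that $a_j\geq dj-1>0$.

\begin{lemma}
\label{ends}
The multiplicity $g_j$ of $U'_{j-1}$ in $(U_j)_{F_1}$ is a polynomial of degree
$a_j$ with non-zero constant term. Moreover, $g_1=1+z^{a_1}$.
\end{lemma}

\begin{proof}
By (M1), $U'_{j-1}$ is the upper motive of $Y_{dj}(q)_{F_1}$. So, the lowest
exponent in $g_j$ is $0$. By Lemma \ref{traces}(3), applied to $U_j$ and to
$U'_{j-1}$, we have $g_j(z)=z^{a_j}g_j(z^{-1})$. This proves the first assertion.

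For the second one, let $p:=\qf{t_1,\dots,t_{n-1}}\otimes\pi$ and let $Q^\circ$ be
the smooth projective quadric, of dimension $a_1$, given by the odd-dimensional
form $p(v)+t_n\lambda^2$. This is a subform of $q$ of codimension $d-1$. By Lemma
\ref{round}(2), it is isotropic over the same fields as $q$, whence
$U(Q^\circ)\simeq U_1$. The form $p$ is anisotropic over $F_1$, which is purely
transcendental over $k(t_1,\dots,t_{n-1})$. Therefore the Witt index of
$Q^\circ_{F_1}$ is $1$, and the only Tate summands of its motive are $\F_2$ and
$\F_2(a_1)$.
\end{proof}

We put $w:=z^d$ and $[j]_w:=1+w+\dots+w^{j-1}$, and we write $\binom\rho r_w$ for
the Gaussian binomial coefficient. For $0\leq r\leq\rho\leq n/2$, we define
\begin{equation}
\label{P}
P_n(r,\rho):=\binom\rho r_w\prod_{j=n-\rho-r+1}^{n-\rho}(1+z^{dj-1}),
\end{equation}
and we set $P_n(r,\rho):=0$ for $r>\rho$.

\begin{lemma}
\label{identities}
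For $1\leq r\leq l$ one has
\begin{equation}
\label{pascal}
P_n(r,\rho)=(1+z^{a_r})P_{n-2}(r-1,\rho-1)+w^rP_{n-2}(r,\rho-1)
\end{equation}
if $1\leq\rho\leq l$, and
\begin{equation}
\label{pieri}
P_n(r-1,\rho)\big(P_n(1,\rho)-P_n(1,r-1)\big)=w^{r-1}[r]_wP_n(r,\rho)
\end{equation}
if $0\leq\rho\leq l$.
\end{lemma}

\begin{proof}
Both identities read $0=0$ if $\rho<r$. Let $\rho\geq r$ and $h_j:=1+w^jz^{-1}$.
After cancellation of the common factors, (\ref{pascal}) becomes
$$
\binom\rho r_wh_{n-\rho}=
\binom{\rho-1}{r-1}_wh_{n-r}+w^r\binom{\rho-1}r_wh_{n-\rho-r}.
$$
This follows from the two Pascal rules
$$
\binom\rho r_w=\binom{\rho-1}{r-1}_w+w^r\binom{\rho-1}r_w
=w^{\rho-r}\binom{\rho-1}{r-1}_w+\binom{\rho-1}r_w.
$$
Next, $P_n(1,\rho)=[\rho]_w+z^{-1}(w^{n-\rho}+\dots+w^{n-1})$, so that
$$
P_n(1,\rho)-P_n(1,r-1)=w^{r-1}[\rho-r+1]_w\,h_{n-\rho-r+1}.
$$
Since $[\rho-r+1]_w\binom\rho{r-1}_w=[r]_w\binom\rho r_w$, we get (\ref{pieri}).
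\end{proof}

\begin{prop}
\label{formula}
One has $T_\rho(U_r)=P_n(r,\rho)$ for all $0\leq r,\rho\leq l$.
\end{prop}

\begin{proof}
We use induction on $n$ (for all $k$ and $\pi$) and, for a fixed $n$, induction on
$r$. There is nothing to prove for $r=0$. Let $r\geq1$. We first find a motive $V$
in $\cC(q)$ such that
\begin{equation}
\label{V}
T_\rho(V)=f\cdot P_n(r,\rho)\ \text{ for all $\rho$, where }\
f:=\begin{cases}[d]_z&\text{if }r=1,\\ [r]_w&\text{if }r\geq2.\end{cases}
\end{equation}

For $r=1$ we take the motive of the quadric $Y_1(q)$. Indeed, the Witt index of $q$
over $F_\rho$ is $d\rho$, so that the Tate summands are $\F_2(i)$ and
$\F_2(dn-2-i)$ with $0\leq i<d\rho$.

For $r\geq2$ we consider $U_{r-1}\otimes U_1$. By the induction hypothesis, its
traces are $P_n(r-1,\rho)P_n(1,\rho)$. They vanish for $\rho<r-1$. Therefore no
$U_j$ with $j<r-1$ occurs in this motive, and the value at $\rho=r-1$ shows that the
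multiplicity of $U_{r-1}$ is $P_n(1,r-1)$. We remove all the shifts of $U_{r-1}$ and
shift the rest by $-d(r-1)$. By (\ref{pieri}), the resulting motive $V$ satisfies
(\ref{V}).

In both cases $\deg f<dr$, and no $U_j$ with $j<r$ occurs in $V$. By
(\ref{pascal}), by the induction hypothesis for $q'$, and by Lemma
\ref{traces}(2), the multiplicity of $U'_{r-1}$ in $V_{F_1}$ is $f\cdot(1+z^{a_r})$,
the multiplicity of $U'_r$ (if $r<l$) is $fw^r$, and the other $U'_j$ do not occur.

Suppose that some $U_j$ with $j>r$ occurs in $V$. By Lemma \ref{ends}, $V_{F_1}$
then contains two shifts of $U'_{j-1}$ which differ by $a_j$. This forces $j=r+1$
and $a_{r+1}\leq\deg f<dr$, contradicting the inequality $a_{r+1}\geq d(r+1)-1$.
Thus $V$ is a sum of shifts of $U_r$ and, for odd $n$, of $R$. The multiplicity
$\mu$ of $U_r$ in $V$ satisfies
\begin{equation}
\label{mu}
\mu\cdot g_r=f\cdot(1+z^{a_r}).
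\end{equation}
Since $T_\rho(V)=\mu\cdot T_\rho(U_r)$, it suffices to show that $\mu=f$.

For $r=1$ this follows from Lemma \ref{ends}. Let $r\geq2$. By the same lemma and
(\ref{mu}), $\mu$ is a polynomial of degree $d(r-1)$. All coefficients being
non-negative, every monomial of $\mu$ occurs in $f\cdot(1+z^{a_r})$. As
$d(r-1)<a_r$, it follows that $\mu$ is a polynomial in $w$. The number $a_r$ is not
divisible by $d$. So, keeping in (\ref{mu}) only the terms whose exponents are
divisible by $d$, we see that $\mu$ divides $f=[r]_w$ in $\Z[w]$. The degrees being
equal, $\mu=f$.
\end{proof}

For even $n$, the motive $U_r$ is split over $F_l$, and Proposition \ref{formula}
gives its Poincar\'e polynomial. For odd $n$ we need one more lemma. It is a case of
the going-down principle of \cite[\S4]{unitary}, used in a similar way in
\cite[\S7]{UG}.

\begin{lemma}
\label{down}
The motives $U_0,\dots,U_l$ are split over $F_l$ for odd $n$ as well.
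\end{lemma}

\begin{proof}
Let $E:=F_l$. If $(U_r)_E$ is not split, it contains $R_E(i)$ for some $i$. By
(M2), the tensor product of $R$ with any motive in $\cC(q)$ is a sum of shifts of
$R$. By duality, each of the groups $\Hom(R(i),U_r)$ and $\Hom(U_r,R(i))$ is
therefore a sum of groups $\Hom(R,\F_2(j))$, compatibly with field extensions. The
latter are direct summands of the Chow groups of $Y(\pi_F)$.

By (J2), the $J$-invariant of $\pi$ is $\{d/2-1\}$ over both $F$ and $E$. By (J1),
$Y(\pi)$ has the same rational cycles over these two fields. Hence the inclusion of
$R_E(i)$ into $(U_r)_E$ and the projection onto it coincide over an algebraic
closure with some morphisms $R(i)\to U_r\to R(i)$ defined over $F$. By the
nilpotence principle, their composition is invertible. Since $U_r$ is
indecomposable, $U_r\simeq R(i)$, contradicting Lemma \ref{traces}(2).
\end{proof}

\begin{thm}
\label{motives}
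For $1\leq r\leq l$ and $d(r-1)<s\leq dr$, the upper motive $U_r$ of $Y_s(q)$ has
rank $2^r\binom lr$ and Poincar\'e polynomial
$$
P_n(r,l)=\binom lr_{z^d}\;\prod_{j=n-l-r+1}^{n-l}(1+z^{dj-1}).
$$
Its complete decomposition over $F_1$ is
$$
(U_r)_{F_1}\simeq U'_{r-1}\oplus U'_r(dr)\oplus U'_{r-1}\big(d(n-r)-1\big),
$$
where the middle summand is absent for $r=l$.
\end{thm}

\begin{proof}
The motive $U_r$ is split over $F_l$. So, its Poincar\'e polynomial is $T_l(U_r)$,
and no shift of the Rost motive $R_{F_1}$ occurs in $(U_r)_{F_1}$ for odd $n$. It
remains to apply Proposition \ref{formula}, the identity (\ref{pascal}), and Lemma
\ref{traces}(2).
\end{proof}

\begin{cor}
\label{complete}
For $1\leq s\leq dl$, the multiplicities $\mu_0,\dots,\mu_l$ of $U_0,\dots,U_l$ in
$M(Y_s(q))$ are the solution of the triangular system
$$
\sum_{j=0}^\rho\mu_jP_n(j,\rho)=
\varepsilon\binom{d\rho}s_z\;\prod_{i=d(n-\rho)-s}^{d(n-\rho)-1}(1+z^i),
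\qquad 0\leq\rho\leq l.
$$
Here $\varepsilon=1/2$ if $s=dn/2$, $\varepsilon=1$ otherwise, and the right hand
side is $0$ for $s>d\rho$. For even $n$ there are no other summands. For odd $n$,
the other summands are shifts of $R$, determined by the Poincar\'e polynomial of
$Y_s(q)$.
\end{cor}

\begin{proof}
We only have to identify the right hand side with $T_\rho(M(Y_s(q)))$. For a form
$\phi=\HH\perp\phi'$ one has, by \cite{cellular} (see also \cite{sgog}),
$$
M(Y_s(\phi))\simeq M(Y_{s-1}(\phi'))\oplus M(Y_s(\phi'))(s)\oplus
M(Y_{s-1}(\phi'))(\dim\phi-s-1),
$$
provided that both components of the maximal grassmannians are taken. This is the
recursion (\ref{pascal}), written with $1$ in place of $d$. By induction on the Witt
index, the multiplicity of $\F_2$ in $M(Y_s(\phi))$ is the polynomial
$P_{\dim\phi}(s,i(\phi))$ of (\ref{P}), also written with $1$ in place of $d$. We
apply this to $\phi=q_{F_\rho}$.
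\end{proof}

We conclude the section with a consequence for arbitrary multiples, obtained by
specialization as in \cite[\S9]{UG}. For $s=1$ the existence of this summand is due
to A.~Vishik, \cite[\S6]{Vishik-motives}.

\begin{cor}
\label{any}
Let $q_0=\qf{b_1,\dots,b_n}\otimes\pi$ with $b_1,\dots,b_n\in k^\times$. For
$1\leq r\leq l$ and $d(r-1)<s\leq dr$, the motive of $Y_s(q_0)$ has a direct summand
with the Poincar\'e polynomial $P_n(r,l)$.
\end{cor}

\begin{proof}
The varieties $Y_s(q)$ and $Y_s(q_0)$ are the generic fiber and a special fiber of
a smooth projective scheme over $\Spec k[t_1^{\pm1},\dots,t_n^{\pm1}]$. We specialize
$t_i$ to $b_i$, one variable at a time. Specialization commutes with composition of
correspondences, \cite[\S20.3]{Fulton}, and so takes a projector defining $U_r$ to a
projector on $Y_s(q_0)$. Over $\bar k$ the form $\pi$ is hyperbolic and the family
is constant, so that the two projectors have the same Poincar\'e polynomial.
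\end{proof}

\section{Connection with hermitian forms}
\label{connection}

Let $D$ be a separable quadratic field extension of $k$ or a quaternion division
algebra over $k$, with its canonical involution. The norm form $\pi$ of $D$ is an
anisotropic Pfister form of dimension $d=2$ or $4$. Let $h$ be the hermitian form
$\qf{t_1,\dots,t_n}$ over $D\otimes_kF$, where $F=k(t_1,\dots,t_n)$. The quadratic
form $v\mapsto h(v,v)$ is the generic multiple $q$ of $\pi$. For $1\leq r\leq n/2$,
let $X_r$ be the $F$-variety of totally isotropic subspaces of $h$ of dimension $r$
over $D\otimes_kF$.

For a field $D$, the following statement is a part of \cite[Theorem 8.1]{UG}. For a
generic quaternion algebra it is the main theorem of \cite{KM}.

\begin{cor}
\label{hermitian}
For any $D$ as above, the variety $X_r$ is $2$-incompressible.
\end{cor}

\begin{proof}
Let $L/F$ be a field extension. If $D_L$ is split, both $X_r$ and $Y_{dr}(q)$ have
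$L$-points. Otherwise $h_L$ and $q_L$ have the same isotropic vectors, and a
hermitian hyperbolic plane has the trace form $d\HH$. It follows that
$i(q_L)=d\cdot i(h_L)$. Thus $X_r$ and $Y_{dr}(q)$ have points over the same fields,
and $\cd_2X_r=\delta(n,r)$ by Theorem \ref{main}.

For $d=2$, the variety $\bar X_r$ consists of the flags of subspaces of dimensions
$r$ and $n-r$ in an $n$-dimensional space, and its dimension is $r(2n-3r)$. For
$d=4$, it consists of the $2r$-dimensional totally isotropic subspaces of a
$2n$-dimensional symplectic space, and its dimension is $r(4n-6r+1)$. In both cases
we get $\delta(n,r)$.
\end{proof}

\begin{example}
Let $\pi$ be the norm form of an octonion division algebra and let $q$ be its generic
multiple of rank $6$, a form of dimension $48$. Then $J(q)=\{7,15,23\}$. The
canonical dimension of $Y_s(q)$ is $39$ for $1\leq s\leq8$, it is $54$ for
$9\leq s\leq16$, and it is $45$ for $17\leq s\leq24$. The motives of all these
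varieties are sums of shifts of three indecomposable motives, with the Poincar\'e
polynomials
\begin{gather*}
(1+z^8+z^{16})(1+z^{23}),\qquad
(1+z^8+z^{16})(1+z^{15})(1+z^{23}),\\
(1+z^7)(1+z^{15})(1+z^{23}).
\end{gather*}
\end{example}

\end{document}
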